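\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\chil}{\chi_{\mathrm{list}}}

\title{Avoiding forbidden submatchings up to the coupon collector threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delcourt and Postle proved that a bipartite hypergraph with slightly unbalanced degrees of order $D$ has a matching that covers its first part and avoids a given set of submatchings. They assume that the codegrees are a factor $D^{\beta}$ below the trivial bounds, and that the normalized number of forbidden submatchings through each edge is at most a small constant times $\log D$. We prove that the factor $D^\beta$ may be replaced by any large $f$, and that the normalized number may then be as large as $\log f-O(\log\log f)$.

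The same bound suffices if each forbidden submatching is charged only to its last edge in an arbitrary ordering, provided the total normalized number through each edge is at most $f$. In this form the result is sharp in every uniformity: the threshold is $\log f-\Theta(\log\log f)$. We also show that $\log f$ can be raised to $\log D$ when no two edges have large common links. Our results contain Kahn's theorem on list edge coloring, and they give the hypergraph coloring theorem of Cooper and Mubayi with leading constant one, for list coloring and under a degeneracy condition. The proof replaces the nibble by a sequential process that is steered by Shearer's independence polynomial.
\end{abstract}

\section{Introduction}

\subsection{Forbidden Submatchings}

A (multi)-hypergraph is \emph{$r$-bounded} if its edges have size at most $r$. The \emph{codegree} of two vertices is the number of edges containing both. Pippenger (see~\cite{PS89}) showed that a nearly $D$-regular uniform hypergraph with codegrees $o(D)$ has an almost perfect matching, and Kahn~\cite{K96} showed that its list chromatic index is $(1+o(1))D$. In another line of work, Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS82} gained a logarithmic factor over the trivial bound on the independence number of a hypergraph of girth at least five. This gain was carried over to coloring by Frieze and Mubayi~\cite{FM13}, and to hypergraphs of small codegree by Cooper and Mubayi~\cite{CM16}.

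In 2022, Delcourt and Postle~\cite{DP22} and, independently, Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL22} developed a theory of matchings that avoid a prescribed set of submatchings. It has become a standard tool, for instance in the construction of designs of high girth~\cite{DP24} and in generalized Ramsey theory (see~\cite{JMS24}). We recall the setting of~\cite{DP22}.

\begin{definition}
A (multi)-hypergraph $G=(A,B)$ is \emph{bipartite} if $V(G)$ is the disjoint union of $A$ and $B$ and each edge has exactly one vertex in $A$. A matching is \emph{$A$-perfect} if it covers $A$. We call $G$ \emph{$(D,\sigma)$-unbalanced} if the degrees in $A$ are at least $D$ and the degrees in $B$ are at most $(1-\sigma)D$.

A \emph{configuration hypergraph} of a (multi)-hypergraph $G$ is a hypergraph $H$ on the vertex set $E(G)$ whose edges, called \emph{configurations}, are matchings of $G$ of size at least two. A matching is \emph{$H$-avoiding} if it contains no configuration.
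\end{definition}

Let $\Delta_{k,j}(H)$ be the largest number of configurations of size $k$ containing a given set of $j$ edges of $G$. The \emph{common $2$-degree} of distinct $e,e'\in E(G)$ is the number of $u$ with $\{u,e\},\{u,e'\}\in E(H)$.

\begin{definition}
The pair $(G,H)$ is \emph{$(D,\theta)$-sparse} if
\begin{itemize}
\item the codegrees of $G$ are at most $\theta D$,
\item for each $e\in E(G)$ and $v\in V(G)$, at most $\theta D$ edges $u\ni v$ satisfy $\{u,e\}\in E(H)$, and
\item $\Delta_{k,j}(H)\le\theta D^{k-j}$ for all $2\le j<k$.
\end{itemize}
The \emph{load} of an edge $e$ of $G$ (with respect to $D$) is $\sum_{S\in E(H):\,e\in S}D^{1-|S|}$.
\end{definition}

The most general result of~\cite{DP22} reads as follows.

\begin{thm}[Delcourt and Postle {\cite[Theorem 1.16]{DP22}}]\label{thm:DP}
For all integers $r,g\ge2$ and real $\beta\in(0,1)$, there exists $\alpha>0$ such that the following holds for all sufficiently large $D$.

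Let $G=(A,B)$ be bipartite and $r$-bounded, with degrees at least $(1+D^{-\alpha})D$ in $A$ and at most $D$ in $B$. Let $H$ be a $g$-bounded configuration hypergraph such that $(G,H)$ is $(D,D^{-\beta})$-sparse and all common $2$-degrees are at most $D^{1-\beta}$. If for each $k$ every edge lies in at most $\alpha D^{k-1}\log D$ configurations of size $k$, then $G$ has $D$ disjoint $H$-avoiding $A$-perfect matchings.
\end{thm}

This leaves two questions. How large may the load be? And do codegrees $o(D)$ suffice, as they do in the theorems of Pippenger and Kahn?

\subsection{Main Results}

Our first main result relates the load, the imbalance and the codegrees in a single inequality.

\begin{thm}\label{thm:Main}
For all integers $r\ge3$ and $g\ge2$, there exists $C$ such that the following holds for all $D\ge f\ge C$, $\sigma\in(0,1)$ and $W\ge0$ with
\[
W+(r-1)\log\frac1\sigma\le\log f-C\log\log f.
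\]
Let $G=(A,B)$ be a $(D,\sigma)$-unbalanced $r$-bounded (multi)-hypergraph. Let $H$ be a $g$-bounded configuration hypergraph such that $(G,H)$ is $(D,1/f)$-sparse and all common $2$-degrees are at most $D/f$. If every edge has load at most $W$, then $G$ has an $H$-avoiding $A$-perfect matching.
\end{thm}

The inequality is of coupon collector type. The codegree conditions guarantee only about $f$ essentially different edges at a vertex of $A$. Heuristically, each is still available near the end of a random greedy process with probability $\ee^{-W}\sigma^{r-1}$. Note that $f$ may be a large constant independent of $D$. With $f=D^\beta$ we recover Theorem~\ref{thm:DP} for every $\alpha<\beta/(r+g-1)$; see Corollary~\ref{cor:Coloring}(b).

Our second main result shows that a configuration need only be charged to one of its edges. Given a linear ordering $\prec$ of $A$, we compare edges by their vertices in $A$. The \emph{back load} of $e$ is the sum of $D^{1-|S|}$ over the configurations $S$ whose last edge is $e$.

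\begin{thm}\label{thm:Ordered}
For all integers $r\ge3$ and $g\ge2$, there exists $C$ such that the following holds for all $D,F\ge f\ge C$, $\sigma\in(0,1)$ and $W\ge0$ with
\[
W+(r+1)\log\frac1\sigma\le\log f-C\log\log F.
\]
Let $G$ and $H$ be as in Theorem~\ref{thm:Main}, except that the loads are only assumed to be at most $F$. If for some ordering of $A$ every edge has back load at most $W$, then $G$ has an $H$-avoiding $A$-perfect matching.
\end{thm}

For fixed $\sigma$, Theorem~\ref{thm:Ordered} is sharp in its main term, and its second term is sharp up to the value of $C$.

\begin{thm}\label{thm:Sharp}
Let $k\ge2$, let $f$ be a sufficiently large integer and let $f\le F\le\ee^{f/8}$. Let $D$ be any positive multiple of $f$ if $k\ge3$, and let $D=f$ if $k=2$. Then there exist a $(D,1/2)$-unbalanced bipartite graph $G=(A,B)$, a $k$-uniform configuration hypergraph $H$ and an ordering of $A$ such that
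\begin{itemize}
\item $(G,H)$ is $(D,1/f)$-sparse and all common $2$-degrees are at most $D/f$,
\item all loads are at most $F$ and all back loads are at most $\log f-\log\log F+4$, and
\item $G$ has no $H$-avoiding $A$-perfect matching.
\end{itemize}
For $k=2$, the second item may instead be replaced by the condition that all loads are at most $2\log f+1$.
\end{thm}

Thus, as long as $f$ exceeds a fixed power of $\log F$, the threshold for the back load is
\[
\log f-\Theta(\log\log F).
\]
We do not determine the threshold for the load itself. By Theorems~\ref{thm:Main} and~\ref{thm:Sharp} it lies between $(1-o(1))\log f$ and $(2+o(1))\log f$. A constant larger than one in Theorem~\ref{thm:Main} would improve Shearer's bound~\cite{S83} on the independence number for graphs of girth at least five, which is a well-known open problem. We also make no claim that the dependence on $\sigma$ is optimal.

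In the examples with $D>f$, every edge has $D/f$ copies that behave identically. Our most general result shows that it is such near copies, rather than the codegrees, that limit the load.

\begin{definition}
The \emph{overlap} of distinct $e,e'\in E(G)$ is the sum of $D^{-|T|}$ over all sets $T\subseteq E(G)\setminus\{e,e'\}$ with $T\cup\{e\},T\cup\{e'\}\in E(H)$. Given an ordering of $A$, their \emph{back overlap} is the same sum restricted to the sets $T$ whose elements precede both $e$ and $e'$. Given $F$, we call $e$ and $e'$ \emph{twins} if they are equal or their overlap exceeds $\log^{-11}F$. \emph{Back twins} are defined in the same way from the back overlap.
\end{definition}

\begin{thm}\label{thm:General}
For all integers $r\ge3$ and $g\ge2$, there exists $C$ such that the following holds for all $F\ge C$, $D\ge1$, $\theta,\omega\ge1/F$, $\sigma\in(0,1)$ and $W\ge0$.

Let $G=(A,B)$ be a $(D,\sigma)$-unbalanced $r$-bounded (multi)-hypergraph. Let $H$ be a $g$-bounded configuration hypergraph such that $(G,H)$ is $(D,\theta)$-sparse and all loads are at most $F$. Suppose that one of the following holds.
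\begin{enumerate}
\item[(i)] Every edge has load at most $W$ and at most $\omega D$ twins, and $(\theta+\omega\ee^W)\log^CF\le\sigma^{r-1}$.
\item[(ii)] For some ordering of $A$, every edge has back load at most $W$ and at most $\omega D$ back twins, and $(\theta+\omega\ee^W)\log^CF\le\sigma^{r+1}$.
\end{enumerate}
Then $G$ has an $H$-avoiding $A$-perfect matching.
\end{thm}

For example, fix $\sigma$ and suppose that no two distinct edges are twins. Taking $F=D$ and $\omega=1/D$, we see that the load may be $\log D-O(\log\log D)$ even if the codegrees save only a fixed power of $\log D$.

\subsection{Relation to Other Work}

The theorems of~\cite{GJKKL22} and of Joos, Mubayi and Smith~\cite{JMS24}, like Theorem~\ref{thm:DP}, require a polynomial saving in the codegrees. They also bound the number of vertices in terms of $D$. On the other hand, they provide test functions or a second set of covering edges, which we do not consider.

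Leading constants have recently been studied for hypergraph coloring, where the matching constraint is absent. Dhawan, Methuku and Vo~\cite{DMV26} and Yu and Zhang~\cite{YZ26a} reached the coupon collector bound, also called the shattering threshold, for list coloring hypergraphs of girth at least five. The criterion in~\cite{YZ26a} also has an error term of order $\log\log D$. For degenerate hypergraphs of girth at least five, the sharp constant is known for \emph{fractional} coloring, by work of Allen, Dhawan and Noel~\cite{ADN26}, Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY26}, and Yu and Zhang~\cite{YZ26b}. For ordinary coloring of degenerate triangle-free graphs and hypergraphs, bounds up to a constant factor are given in~\cite{BFSSZ26,BDLLLMV26} when the number of vertices is restricted. That a polylogarithmic saving in the common neighborhoods of a graph gives the full logarithmic gain was discovered by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS23}. It was extended to coloring by Bradshaw, Dhawan, Methuku and Wigal~\cite{BDMW25}.

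Our proof borrows several ideas. Processing vertices in order while keeping the weights martingales is the method of Martinsson and Steiner~\cite{MS25}. The rule that a configuration acts only at its second to last element appears in~\cite{DLMVY26}, and forbidding pairs with large common links appears in~\cite{GJKKL22}. Our sequential local lemma adapts the rounding proof of Shearer's lemma~\cite{S85} given by Harvey, Srivastava and Vondr\'ak~\cite[Section 4.1]{HSV16}. We bound upper tails by counting disjoint tuples and inducting on links, in the spirit of Erd\H{o}s and Tetali~\cite{ET90} and Kim and Vu~\cite{KV00}. Reducing $D$ by repeated halving follows Loh and Sudakov~\cite{LS07}.

\subsection{Notation}

All hypergraphs are finite, $H$ has no repeated edges, and logarithms are natural unless a base is shown. Implicit constants depend only on $r$ and $g$ unless other parameters are declared fixed. We write $E(v)$ for the set of edges of $G$ containing $v$, and $y_+=\max\{y,0\}$. For a function $x$ on $E(G)$ and $U\subseteq E(G)$, we let $x(U)=\sum_{u\in U}x(u)$ and $x^U=\prod_{u\in U}x(u)$. A plus sign between sets of edges, or single edges, denotes a disjoint union.

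We use the symmetric Lov\'asz Local Lemma and the bounded differences inequality (see~\cite{AS16,M89}). The latter states that if $X$ is a function of independent trials, and changing the $j$th trial changes $X$ by at most $c_j$, then $\mathbb P[|X-\EE X|>y]\le2\exp(-2y^2/\sum_jc_j^2)$.

\subsection{Outline of Paper}

Section~\ref{s:Applications} contains applications. In Section~\ref{s:Outline}, we state a weighted theorem and a sparsification lemma, and derive Theorems~\ref{thm:Main},~\ref{thm:Ordered} and~\ref{thm:General} from them. We prove the sequential local lemma in Section~\ref{s:LLL}, the weighted theorem in Section~\ref{s:Weighted}, and the sparsification lemma in Section~\ref{s:Sparsify}. Theorem~\ref{thm:Sharp} is proved in Section~\ref{s:Sharp}.

\section{Applications}\label{s:Applications}

\subsection{List Colorings and Disjoint Matchings}

Let $L(G)$ be the line graph of $G$. A coloring of $L(G)\cup H$ is a coloring of $E(G)$ whose classes are $H$-avoiding matchings. Delcourt and Postle~\cite[Question 1.7]{DP22} asked when this needs about as many colors as the harder of $L(G)$ and $H$ alone. Their auxiliary hypergraphs give the following.

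\begin{cor}\label{cor:Coloring}
For all integers $r,g\ge2$, there exists $C$ such that the following holds whenever $D\ge f\ge C$, $\sigma\in(0,1)$, $W\ge 0$ and
\[
W+r\log(1/\sigma)\le\log f-C\log\log f.
\]
Let $G$ be $r$-bounded and let $H$ be a $g$-bounded configuration hypergraph. Suppose that $(G,H)$ is $(D,1/f)$-sparse, all common $2$-degrees are at most $D/f$, and all loads are at most $W$.
\begin{enumerate}
\item[(a)] If $\Delta(G)\le(1-\sigma)D$, then $\chil(L(G)\cup H)\le\lceil D\rceil$.
\item[(b)] If $G=(A,B)$ is $(D,\sigma)$-unbalanced, then it has $\lfloor(1-\sigma)D\rfloor$ disjoint $H$-avoiding $A$-perfect matchings.
\end{enumerate}
\end{cor}

\begin{proof}
Give each edge $e$ a list of colors. Form a hypergraph with an edge $e_c=\{e\}\cup\{(v,c):v\in e\}$ for every color $c$ in the list of $e$. Its configurations are the sets $\{e_c:e\in S\}$ with $S\in E(H)$ and $c$ common to the lists on $S$. This hypergraph is $(r+1)$-bounded. The vertices $e$ contribute at most $1\le D/f$ to any codegree, so the sparsity, common $2$-degree and load conditions are inherited.

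For (a), use the given lists and take $E(G)$ as the first part. For (b), give every edge the list $\{1,\dots,\lfloor(1-\sigma)D\rfloor\}$ and take the pairs $(a,c)$ with $a\in A$ as the first part. In both cases the hypergraph is $(D,\sigma)$-unbalanced, and Theorem~\ref{thm:Main} gives the result.
\end{proof}

When $H$ is empty, part (a) contains Kahn's theorem. It also gives the error term $Df^{-1/r}$ of Molloy and Reed~\cite{MR00}, up to a power of $\log f$.

\subsection{List Coloring Hypergraphs of Small Codegree}

Cooper and Mubayi~\cite{CM16} proved that a $k$-uniform hypergraph $H$ of maximum degree $d$ satisfying~\eqref{eq:CM} below has chromatic number $O((d/\log f)^{1/(k-1)})$. Recall that $H$ is \emph{$d$-degenerate} if its vertices can be ordered so that each is the last vertex of at most $d$ edges.

\begin{cor}\label{cor:CM}
For every $k\ge3$ and $\varepsilon\in(0,1)$, there exist $\delta>0$ and $C$ such that the following holds for all $d,f\ge C$. Let $H$ be a $d$-degenerate $k$-uniform hypergraph of maximum degree at most $d\exp(f^\delta)$ with
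\begin{equation}\label{eq:CM}
\Delta_{k,j}(H)\le d^{(k-j)/(k-1)}/f\qquad(2\le j<k).
\end{equation}
Assume that $H$ has an edge.
\begin{enumerate}
\item[(a)] We have $\chil(H)\le(1+\varepsilon)(d/\log f)^{1/(k-1)}$.
\item[(b)] Suppose also that $\Delta(H)\le d$, that $f\ge\log^Cd$, and that the links of any two vertices share at most $d/\log^Cd$ sets. Then $\chil(H)\le(1+\varepsilon)((k-1)d/\log d)^{1/(k-1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $G$ be a matching whose edges are the vertices of $H$. Use the auxiliary hypergraph from Corollary~\ref{cor:Coloring}(a) with $\sigma=1/2$, where $D$ is the integer part of the claimed bound.

For (a), condition~\eqref{eq:CM} with $j=k-1$ gives $f\le d^{1/(k-1)}$. Hence $D\ge f':=f/\log f$, and the auxiliary pair is $(D,1/f')$-sparse. In the degeneracy ordering, the back loads are at most $d/D^{k-1}\le(\log f)/(1+\varepsilon/2)$. The loads are at most $F:=\exp(2f^\delta)$. So Theorem~\ref{thm:Ordered} applies with $f'$ in place of $f$, provided $\delta$ is small.

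For (b), the loads are at most $d/D^{k-1}\le(1-\varepsilon/4)\log D$. The pair is $(D,\theta)$-sparse with $\theta=\log^{1-C}d$, and all overlaps are at most $\theta$. So Theorem~\ref{thm:General}(i) applies with $F=D$ and $\omega=1/D$.
\end{proof}

\subsection{Designs}

Fix $q>t\ge2$ and $g\ge2$. Let $G$ have the $t$-subsets of $[n]$ as vertices, with an edge $\binom Qt$ for each $q$-subset $Q$. For $3\le i\le g$, forbid the minimal sets of $i$ blocks that span at most $i(q-t)+t$ points. The computation in the proof of~\cite[Theorem 1.3]{DP22} shows that, for $D=\binom{n-t}{q-t}$, the pair $(G,H)$ is $(D,O(1/n))$-sparse and all loads are $O(1)$. By Corollary~\ref{cor:Coloring}(a), the $q$-subsets of $[n]$ can be partitioned into at most
\[
\Big(1+n^{-1/\binom qt}(\log n)^{O(1)}\Big)\binom{n-t}{q-t}
\]
partial $(n,q,t)$-Steiner systems, in each of which any $i$ blocks with $2\le i\le g$ span more than $i(q-t)+t$ points. The power of $n$ here does not depend on $g$.

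\section{Outline of Proof}\label{s:Outline}

We work with positive weights $x$ on $E(G)$. The load and back load of $e$ under $x$ are defined with $x^{S\setminus\{e\}}$ in place of $D^{1-|S|}$. The overlaps are defined with $x^T$ in place of $D^{-|T|}$. The \emph{codegree sums} are
\[
x(E(v)\cap E(v')),\qquad x(\{u\in E(v):\{u,e\}\in E(H)\}),\qquad\sum_{S\in E(H):\,S\supsetneq L}x^{S\setminus L},
\]
where $v\ne v'$ are vertices, $e$ is an edge and $L$ is a set of at least two edges. If $(G,H)$ is $(D,\theta)$-sparse and $x\equiv1/D$, then all codegree sums are at most $g\theta$.

Here is our key result.

\begin{thm}\label{thm:Weighted}
For all integers $r\ge3$ and $g\ge2$, the following holds for all sufficiently large $N$, where $\ell=\log N$.

Let $G=(A,B)$ be bipartite and $r$-bounded, with positive edge weights $x$ and a $g$-bounded configuration hypergraph $H$. Let $\sim$ be a reflexive symmetric relation on $E(G)$. Let $A$ be ordered and split into consecutive, possibly empty, intervals $A_1,\dots,A_I$ with $I\le N$. Let $E_i(v)$ be the set of edges in $E(v)$ that meet $A_i$. Suppose that $1\ge s_1\ge\dots\ge s_I\ge1/N$, that $\tau_1,\dots,\tau_I\in(0,1]$, that $0\le W\le\ell$, and that the following hold.
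\begin{enumerate}
\item[(W1)] Each vertex lies in at most $N$ edges. Each edge lies in at most $N$ configurations and is related by $\sim$ to at most $N$ edges.
\item[(W2)] All codegree sums are at most $\theta$ and all back loads are at most $W$.
\item[(W3)] $x(\{u:u\sim e\})\le\omega$ for all $e$, and any $e\not\sim e'$ have back overlap at most $\ell^{-10}$.
\item[(W4)] $x(E(a))=1+\tau_i$ for all $i$ and all $a\in A_i$.
\item[(W5)] $\sum_{j\le i}\big((1+\tau_j)x(E_j(b))+\tau_js_j\big)\le1-s_i$ for all $i$ and all $b\in B$.
\item[(W6)] $\ell^{5g+14}(\theta+\omega\ee^W)\le\tau_i^2s_i^{r-1}$ for all $i$.
\end{enumerate}
Then $G$ has an $H$-avoiding $A$-perfect matching.
\end{thm}

\subsection{Overview of the Proof of Theorem~\ref{thm:Weighted}}

We match the vertices of $A$ one at a time. Each choice deletes some later edges, and the weight of a surviving edge is divided by the probability that it survived. So every weight is a martingale. We must show that the weight at each vertex of $A$ stays at least one. This holds if no single choice deletes much weight at one vertex. That in turn holds if no weight grows by much more than $\ee^Ws_i^{-(r-1)}$.

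We express each requirement as a nonnegative supermartingale that starts very small and must stay below one. The ordinary Local Lemma does not apply to these, because the distribution of a choice may depend on the entire past. However, each supermartingale \emph{changes} only at a few steps, and these steps are known in advance. We show in Section~\ref{s:LLL} that this is enough.

\subsection{Deriving the Main Results}

Given a reflexive symmetric relation $\sim$ on $E(G)$, the \emph{test sums} are the codegree sums, the sums $x(E(v))$ and $x(\{u:u\sim e\})$, the loads and the overlaps. If an ordering is given, they also include the back loads and back overlaps.

\begin{lem}\label{lem:Sparsify}
Let $F$ be sufficiently large in terms of $r$ and $g$, let $D\ge1$, and let $G$ be $r$-bounded and $H$ be $g$-bounded. Suppose that under $x\equiv1/D$ all test sums are at most $F$ and all codegree sums are at most $1$. Then there exist $D'\in[1,F^{12}]$ and a spanning subhypergraph $G'$ of $G$ with the following property. Every test sum of $(G',H[E(G')])$ under $x\equiv1/D'$ is within $F^{-3}$ of the corresponding test sum of $(G,H)$ under $x\equiv 1/D$.
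\end{lem}

Assuming Theorem~\ref{thm:Weighted} and Lemma~\ref{lem:Sparsify}, we now prove our most general result.

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Let $C\ge5g+19$ be large. The hypotheses imply that $W\le\log F$ and $\sigma\ge F^{-1/2}$. Let $\sim$ be the twin relation in case (i) and the back twin relation in case (ii). Delete edges so that every vertex of $A$ has degree $\lceil D\rceil$, and apply Lemma~\ref{lem:Sparsify}. Rename the result $G$ and $H$, let $x\equiv1/D'$, and keep the original relation $\sim$. Then (W1) holds with $N=F^{12g}$, and
\[
x(E(a))\ge1-F^{-3}\quad(a\in A),\qquad x(E(b))\le1-\sigma+F^{-3}\quad(b\in B).
\]
Put $\varepsilon=\sigma/\log^2F$, so that $\varepsilon\ge1/F$.

In case (ii), take $I=1$, $\tau_1=\varepsilon$ and $s_1=\sigma/2$.

In case (i), take $I=\lceil\log_2(2/\sigma)\rceil$, $\tau_i=2^i\varepsilon$ and $s_i=2^{-i-1}$. Let $p_i=2^{-i}$ for $i<I$ and $p_I=2^{1-I}$. Put each vertex of $A$ independently into $A_i$ with probability $p_i$. For $b\in B$ we have $\sum_{a\in A}x(E(a)\cap E(b))^2\le2g\theta$. So $x(E_i(b))$ exceeds its mean by more than $\varepsilon$ with probability at most $2\exp(-\varepsilon^2/(g\theta))\le\exp(-\log^2F)$. Each such event shares trials with $F^{O(1)}$ others. By the Local Lemma, we may fix the partition so that
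\[
x(E_i(b))\le p_i(1-\sigma)+2\varepsilon\qquad\text{for all $i$ and $b$.}
\]
Order $A$ so that $A_1,\dots,A_I$ are consecutive intervals.

In both cases $\varepsilon\le\tau_i\le4/\log^2F$. For each $a\in A_i$, rescale the weights on $E(a)$ so that (W4) holds. This multiplies them by at most $1+2\tau_i$. Afterwards the codegree sums are at most $4g\theta$, the back loads are at most $W+2\le\ell$, and $x(\{u:u\sim e\})\le4\omega$. Unrelated edges have back overlap at most $4\log^{-11}F\le\ell^{-10}$. So (W2) and (W3) hold with these parameters.

In case (ii), the left side of (W5) is at most $1-\sigma+O(\varepsilon)\le1-s_1$. In case (i), we have $\tau_jp_j\le2\varepsilon$ and $I=O(\log F)$, so the left side of (W5) is at most
\[
(1-\sigma)\sum_{j\le i}p_j+O(I\varepsilon)\le1-2^{-i}+O(\sigma/\log F)\le1-s_i.
\]
The last step uses $2^{-i}\ge\sigma/4$.

Finally, $\tau_i^2s_i^{r-1}$ is $\Omega(\sigma^{r+1}/\log^4F)$ in case (ii). In case (i) it equals $\varepsilon^22^{1-r}2^{-i(r-3)}$, which is $\Omega(\sigma^{r-1}/\log^4F)$ because $r\ge3$. Hence (W6) holds, and Theorem~\ref{thm:Weighted} gives the matching.
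\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:Ordered}]
For Theorem~\ref{thm:Main}, put $F=f$ and fix an edge $e$. The sets $T$ of size one contribute at most $1/f\le\frac12\log^{-11}F$ to any overlap. A set $T$ of size at least two extends to a configuration by a single edge in at most $D/f$ ways. So the contributions of these larger sets to the overlaps of $e$ with all other edges sum to at most $WD/f$. Hence $e$ has at most
\[
1+2W(\log^{11}F)D/f\le(\log^{13}F)D/f
\]
twins. Now apply Theorem~\ref{thm:General}(i) with $\theta=1/f$ and $\omega=(\log^{13}F)/f$.

For Theorem~\ref{thm:Ordered}, the same count with back loads and back overlaps bounds the number of back twins, and we apply Theorem~\ref{thm:General}(ii).
\end{proof}

\section{A Sequential Local Lemma}\label{s:LLL}

Consider a process with $n$ steps. A \emph{history} is the sequence of choices made so far. Let $\cJ$ be a finite set, and suppose that every history determines numbers $\Phi_j\ge0$ for $j\in\cJ$. Call a history \emph{good} if $\Phi_j<1$ for all $j$, for this history and for each of its initial segments.

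\begin{lem}[Sequential Local Lemma]\label{lem:LLL}
Let $T_j\subseteq[n]$ for $j\in\cJ$ be fixed sets, each meeting at most $d$ of the others. Suppose that $\Phi_j\le p\le\frac1{4(d+1)}$ for the empty history and all $j$. Suppose also that every good history of length $t-1<n$ has a finitely supported random extension by one step such that, for all $j$,
\[
\EE[\Phi_j(t)]\le\Phi_j(t-1),\qquad\text{and}\qquad\Phi_j(t)=\Phi_j(t-1)\ \text{ if }t\notin T_j.
\]
Then there exists a good history of length $n$.
\end{lem}

\begin{proof}
Join distinct $j,j'$ if $T_j\cap T_{j'}\ne\emptyset$, and let $N[j]$ be the closed neighborhood of $j$. For $U\subseteq\cJ$ and $\phi\in[0,\infty)^{\cJ}$, let
\[
Q_U(\phi)=\sum_{U'\subseteq U\text{ independent}}\ \prod_{j\in U'}(-\phi_j).
\]
For $j\in U$ we have
\begin{equation}\label{eq:rec}
Q_U=Q_{U\setminus\{j\}}-\phi_jQ_{U\setminus N[j]}.
\end{equation}
Call $\phi$ \emph{safe} if $Q_U(\phi)>0$ for all $U$. Taking $U=\{j\}$ shows that a safe vector has all $\phi_j<1$. So it suffices to keep the vector $(\Phi_j)_{j\in\cJ}$ safe.

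For the initial vector, we show by induction on $|U|$ that $Q_U\ge(1-2p)Q_{U\setminus\{j\}}>0$ for all $j\in U$. Indeed, the induction hypothesis gives $Q_{U\setminus\{j\}}\ge(1-2p)^dQ_{U\setminus N[j]}\ge\frac12Q_{U\setminus N[j]}$, and~\eqref{eq:rec} completes the step.

Now suppose that the vector has been safe up to time $t-1$, and let $\phi$ be its current value. The set $\cK=\{j:t\in T_j\}$ is a clique, so
\[
Q_{\cJ}=Q_{\cJ\setminus\cK}-\sum_{j\in\cK}\phi_jQ_{\cJ\setminus N[j]}.
\]
The polynomials $Q$ on the right do not involve the coordinates in $\cK$. They are therefore unchanged by step $t$, and they are positive. Thus $Q_{\cJ}$ does not decrease in expectation, and some extension has a vector $\phi'$ with $Q_{\cJ}(\phi')>0$.

We claim that $\phi'$ is safe. For $y\in[0,1]$, let $\phi^y$ be obtained from $\phi'$ by multiplying the coordinates in $\cK$ by $y$. The last display gives $Q_{\cJ}(\phi^y)\ge Q_{\cJ}(\phi')>0$. Also $\phi^0$ is safe, since $Q_U(\phi^0)=Q_{U\setminus\cK}(\phi)$. If $\phi'$ is not safe, take the least $y$ for which $\phi^y$ is not safe. By continuity all $Q_U(\phi^y)$ are nonnegative, and one of them is zero. By~\eqref{eq:rec}, $Q_U(\phi^y)$ does not increase when an element is added to $U$. Hence $Q_{\cJ}(\phi^y)\le0$, a contradiction.
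\end{proof}

\section{Proof of the Weighted Theorem}\label{s:Weighted}

In this section, we prove Theorem~\ref{thm:Weighted}. We call $e$ and $e'$ \emph{twins} if $e\sim e'$. Set
\[
\mu=\theta+\omega\ee^W,\qquad\nu=\ell^{5g}\mu,\qquad m=\lceil\ell^4\rceil,\qquad p=\exp(-\ell^2).
\]
Then (W6) says that
\begin{equation}\label{eq:nu}
\nu s_i^{-(r-1)}\le\tau_i^2\ell^{-14}\le\ell^{-14}\qquad\text{for all }i.
\end{equation}
By (W4) and (W5), $x(E(v))\le2$ for every vertex $v$.

\subsection{The Procedure}

Let $a_1,\dots,a_n$ be the vertices of $A$ in order. For an edge $e$, let $t(e)$ be the index with $a_{t(e)}\in e$. In step $t$ we choose an edge $c_t\in E(a_t)$ from a distribution $\pi_t$ defined below. Let $M_t=\{c_1,\dots,c_t\}$.

For $t<t(e)$, define the sets of choices that delete $e$ by
\begin{align*}
K_t^\circ(e)&=\{u\in E(a_t):\ u\sim e,\text{ or }R+u+e\in E(H)\text{ for some }R\subseteq M_{t-1}\},\\
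K_t(e)&=K_t^\circ(e)\cup\{u\in E(a_t):\ u\cap e\ne\emptyset\}.
\end{align*}
For $t\ge t(e)$, both sets are empty. We say that $e$ is \emph{alive} at time $t$ if $c_j\notin K_j(e)$ for all $j\le t$. Define
\[
\beta_t(e)=\prod_{j\le t}\frac1{1-\pi_j(K_j(e))},\qquad\beta^\circ_t(e)=\prod_{j\le t}\frac1{1-\pi_j(K^\circ_j(e))}.
\]
If $e$ is alive at time $t$, its \emph{weight} is $X_t(e)=x(e)\beta_t(e)$ and its \emph{reduced weight} is $X^\circ_t(e)=x(e)\beta_t^\circ(e)$. Otherwise both are zero. All of these quantities are constant from time $t(e)-1$ onwards. We let
\[
\pi_t(u)=\frac{X_{t-1}(u)}{X_{t-1}(E(a_t))}\qquad(u\in E(a_t)).
\]

We also record how much of each vertex has been used. Let $\rho_t(b)=\prod_{j\le t}(1-\pi_j(E(b)))$ for $b\in B$, and let $\rho_t(a)=1$ for $a\in A$. For $v\in e$, put
\[
\beta^v_t(e)=\rho_{t'}(v)\beta_t(e),\qquad X^v_t(e)=\rho_{t'}(v)X_t(e),\qquad\text{where }t'=\min\{t,t(e)-1\}.
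\]
Since $K_j(e)\supseteq E(a_j)\cap E(v)$ for $j<t(e)$, we have $\beta_t^v(e)\ge1$. Note that $\pi_t$, the sets $K_t(e)$ and $K^\circ_t(e)$, and all of the factors $\beta$ and $\rho$ at time $t$ are determined before $c_t$ is chosen.

Only alive edges are chosen, and a chosen edge stays alive. By the definition of $K_t$,
\begin{equation}\label{eq:alive}
\text{if $h\in M_t$, $u$ is alive at time $t$ and $t(h)<t(u)$, then $h\cap u=\emptyset$ and $h\not\sim u$.}
\end{equation}
Moreover $M_t$ contains no configuration, since the last edge of such a configuration would have been deleted when its second to last edge was chosen. So if the procedure runs for $n$ steps, then $M_n$ is the required matching.

\subsection{Families and Potentials}

A \emph{family} $\cF$ is a set of pairs $(R,u)$, where $u$ is an edge and $R$ is a set of edges $h$ with $t(h)<t(u)$. This order condition is implicit in all the definitions below. The \emph{mass} of $\cF$ is $\|\cF\|=\sum_{(R,u)\in\cF}x^Rx(u)$. We say that $\cF$ \emph{exposes} $u$ at time $t$ if $(R,u)\in\cF$ for some $R\subseteq M_t$. We write $X_t(\cF)$ and $X^\circ_t(\cF)$ for the total weight and the total reduced weight of the exposed edges, each counted once.

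The \emph{small families} are
\begin{align*}
\cN(L)&=\{(R,u):L+R+u\in E(H)\}&&(L\subseteq E(G),\ |L|\ge2),\\
\cN(e,v)&=\{(R,u):R+u+e\in E(H),\ v\in u\}&&(e\in E(G),\ v\in V(G)),\\
\cN(v,v')&=\{(\emptyset,u):v,v'\in u\}&&(v\ne v'\in V(G)).
\end{align*}
By (W2), the first and third have mass at most $\theta$. For the second, treating $R=\emptyset$ separately gives mass at most $\theta+x(E(v))\theta\le3\theta$.

The \emph{load families} are
\begin{align*}
\cC(e)&=\{(R,u):R+u+e\in E(H),\ t(u)<t(e)\},\\
\cC(e,e')&=\{(R\cup R',u):(R,u)\in\cC(e),\ (R',u)\in\cC(e')\}\qquad(e\not\sim e').
\end{align*}
The mass of $\cC(e)$ is the back load of $e$, so it is at most $W$. In $\cC(e,e')$, the terms with $R=R'$ contribute at most the back overlap. For the terms with $R'\not\subseteq R$, fix $(R,u)$ and $R\cap R'$. The sum of $x^{R'\setminus R}$ is then at most the codegree sum of $L=(R\cap R')+u+e'$. So these terms contribute at most $2^gW\theta$, and by symmetry so do the terms with $R\not\subseteq R'$. Hence
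\begin{equation}\label{eq:mass}
\|\cC(e,e')\|\le\ell^{-10}+2^{g+1}W\theta\le2\ell^{-10}.
\end{equation}

\medskip\noindent{\bf Monomials.}
A \emph{monomial} consists of disjoint sets $P,Z\subseteq E(G)$ with $|P|+|Z|\le2gm$ and a \emph{mode}, which is \emph{full} or \emph{reduced}. For $u\in Z$, let $(X_t^*(u),K_t^*(u))$ be $(X_t(u),K_t(u))$ in full mode and $(X^\circ_t(u),K^\circ_t(u))$ in reduced mode. For $h\in P$, in either mode, let
\[
X_t^*(h)=\begin{cases}X_t(h)&\text{if }t<t(h),\\ \mathbf 1[h\in M_t]&\text{if }t\ge t(h),\end{cases}
\qquad
K_t^*(h)=\begin{cases}K_t(h)&\text{if }t\ne t(h),\\ E(a_t)&\text{if }t=t(h).\end{cases}
\]
For distinct $u,u'\in P\cup Z$, put $\Gamma_t(u,u')=\sum_{j\le t}\pi_j(K^*_j(u)\cap K_j^*(u'))$. The value of the monomial is
\[
Y_t(P,Z)=\exp\Big(-2\sum_{\{u,u'\}\subseteq P\cup Z}\Gamma_t(u,u')\Big)\prod_{u\in P\cup Z}X_t^*(u).
\]
We call $u$ and $u'$ \emph{separated} if $u\not\sim u'$ and $u\cap u'=\emptyset$, except that in reduced mode the second condition is required only when $u,u'\in P$.

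\medskip\noindent{\bf Family potentials.}
We use reduced mode for small families and full mode for load families. For each nonempty such family $\cF$, let
\[
\Phi_\cF(t)=\frac{p\cdot m!}{\|\cF\|^m}\sum Y_t\big(R_1\cup\dots\cup R_m,\{u_1,\dots,u_m\}\big).
\]
The sum is over the $m$-element subsets $\{(R_k,u_k)\}_{k\le m}$ of $\cF$ for which the subsets $R_k+u_k$ of $E(G)$ are pairwise disjoint. Clearly $\Phi_\cF(0)\le p$.

\medskip\noindent{\bf Degree potentials.}
Let $1\le i\le I$ and $v\in A_i\cup B$. Put $(\delta,q)=(-1,1)$ if $v\in A_i$ and $(\delta,q)=(1,s_i)$ if $v\in B$. Put $\gamma=\tau_i/\ell^2$ and $\lambda=4\ell^2/(q\tau_i)$. Define
\[
\Sigma_t=\sum_{\substack{e\in E_i(v)\\ e\text{ alive at time }t}}x(e)\beta_t^v(e)^{1-\delta\gamma},\qquad\Phi_{v,i}(t)=p\exp\big(\delta\lambda(\Sigma_t-\Sigma_0)\big).
\]
The change in the exponent creates a small drift that pays for the variance.

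\subsection{The Estimates We Maintain}

Let $\mathsf S(t)$ be the statement that the following hold.
\begin{enumerate}
\item[(S1)] $X_t^\circ(\cF)\le\nu$ for every small family $\cF$.
\item[(S2)] $X_t(\cC(e))\le W+\frac12$ for all $e$, and $X_t(\cC(e,e'))\le\frac12\ell^{-9}$ for all $e\not\sim e'$.
\item[(S3)] $X_t(E(a))\ge1$ for all $a\in A$.
\item[(S4)] $X_t^b(E_i(b))\le(1+\tau_i)x(E_i(b))+\tau_is_i$ for all $b\in B$ and all $i$.
\end{enumerate}
For $t<t(e)$, let $z_t(e)=\pi_t(K_t^\circ(e))+\sum_{b\in e\cap B}\pi_t(E(b))$. This is an upper bound on $\pi_t(K_t(e))$. Let $\mathsf P(t)$ be the statement that the following hold.
\begin{enumerate}
\item[(P1)] $z_t(e)\le\ell^{-13}$ whenever $t<t(e)$.
\item[(P2)] $\beta_t^\circ(e)\le\ee^{W+1}$ for all $e$.
\item[(P3)] $\rho_t(b)\ge s_i$ for all $b\in B$, where $a_t\in A_i$.
\item[(P4)] $\beta_t(e)\le2\beta^\circ_t(e)\prod_{b\in e\cap B}\rho_{t'}(b)^{-1}$ for all $e$, where $t'=\min\{t,t(e)-1\}$.
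\item[(P5)] $\Gamma_t(u,u')\le\ell^{-9}$ for every separated pair in every monomial.
\end{enumerate}
For $t=0$ we omit (P1) and (P3), so $\mathsf P(0)$ is trivial.

Suppose that $\mathsf P(j)$ holds for all $j\le t$. We record three consequences. First, by (W3) and (P2),
\begin{equation}\label{eq:twins}
X_t^\circ(\{u:u\sim e\})\le3\mu\le\nu.
\end{equation}
Second, (P3) and (P4) give $X_t\le2s_I^{-(r-1)}X_t^\circ$. So if (S1) also holds at time $t$, then~\eqref{eq:nu} gives
\begin{equation}\label{eq:small}
X_t(\cF)\le2\ell^{-14}\ \text{ for small families }\cF,\qquad X_t(\{u:u\sim e\})\le2\ell^{-14}.
\end{equation}
Third, use the notation of $\Phi_{v,i}$ and let $e\in E_i(v)$ and $j\le t$. Every step before $t(e)$ belongs to $A_1\cup\dots\cup A_i$, so (P3) and (P4) give the first bound in
\begin{equation}\label{eq:boost}
\beta_j^v(e)\le2qs_i^{-(r-1)}\beta_j^\circ(e),\qquad1\le\beta^v_j(e)^\gamma\le1+\tau_i/4.
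\end{equation}
The second bound follows from the first and (P2), which show that $\log\beta_j^v(e)=O(\ell)$.

\begin{claim}\label{cl:Predict}
If $\mathsf S(j)$ and $\mathsf P(j)$ hold for all $j<t$, then step $t$ is well defined and $\mathsf P(t)$ holds.
\end{claim}

\begin{proof}
By (S3), $\pi_t$ is defined. Moreover, for all $j\le t$ and $u\in E(a_j)$,
\begin{equation}\label{eq:pi}
\pi_j(u)\le X_{j-1}(u)=X_{t-1}(u).
\end{equation}
In this proof, exposure refers to time $t-1$, and we use~\eqref{eq:small} at that time.

An edge of $K_t^\circ(e)$ is a twin of $e$ or is exposed by $\cN(e,a_t)$. An edge of $E(a_t)\cap E(b)$ is exposed by $\cN(a_t,b)$. So $z_t(e)\le2(r+1)\ell^{-14}$, which gives (P1). In particular, $\beta_t$ and $\beta^\circ_t$ are defined.

For $j\le t$, an edge of $K_j^\circ(e)$ is a twin of $e$ or is exposed by $\cC(e)$. We use the inequality $-\log(1-z)\le z+z^2$ for $0\le z\le\frac12$. With~\eqref{eq:pi} and (S2), it gives
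\[
\log\beta_t^\circ(e)\le(1+\ell^{-13})\big(W+\tfrac12+2\ell^{-14}\big)\le W+1.
\]
This is (P2).

For (P3), let $a_t\in A_i$. By~\eqref{eq:pi}, (S4) and (W5),
\[
1-\rho_t(b)=\sum_{j\le t}\rho_{j-1}(b)\pi_j(E(b))\le\sum_{e\in E(b):\,t(e)\le t}X_{t-1}^b(e)\le1-s_i.
\]

For (P4), let $y=\log\big(\beta_t^\circ(e)\prod_{b\in e\cap B}\rho_{t'}(b)^{-1}\big)$. Then $\sum_{j\le t'}z_j(e)\le y$, and $y=O(\ell)$ by (P2) and (P3). Hence $\log\beta_t(e)\le(1+\ell^{-13})y\le y+\log2$.

For (P5), let $u$ and $u'$ be separated. If $t(u)=t(u')$, then they intersect, so one of them lies in $Z$, and step $t(u)$ contributes nothing to $\Gamma_t(u,u')$. Otherwise the steps $t(u)$ and $t(u')$ contribute at most $\ell^{-13}$ each, by (P1). For any other step $j\le t$, an edge of $K_j^*(u)\cap K_j^*(u')$ is of one of the following kinds:
\begin{itemize}
\item a twin of $u$ or of $u'$;
\item an edge exposed by $\cC(u,u')$;
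\item an edge exposed by $\cN(u,v')$ for some $v'\in u'$, or by $\cN(u',v)$ for some $v\in u$;
\item an edge exposed by $\cN(v,v')$ for some $v\in u$ and $v'\in u'$.
\end{itemize}
The last kind is needed only when the mode is full or $u,u'\in P$. In that case $u\cap u'=\emptyset$, so indeed $v\ne v'$. By~\eqref{eq:pi}, (S2) and~\eqref{eq:small}, we get $\Gamma_t(u,u')\le\frac12\ell^{-9}+O(\ell^{-13})\le\ell^{-9}$.
\end{proof}

\subsection{Expectations}

\begin{claim}\label{cl:Super}
Suppose that $\mathsf S(j)$ holds for $j<t$ and $\mathsf P(j)$ holds for $j\le t$. If $c_t$ is drawn from $\pi_t$, then $\EE[\Phi(t)]\le\Phi(t-1)$ for every potential $\Phi$.
\end{claim}

\begin{proof}
For the family potentials, it suffices to show that $\EE[Y_t]\le Y_{t-1}$ for each monomial. We may assume that $Y_{t-1}>0$, since otherwise $Y_t=0$. Let $U=\{u\in P\cup Z:t(u)>t\}$ and $\kappa_u=\pi_t(K_t^*(u))$. By (P1), $\sum_{u\in U}\kappa_u\le2gm\ell^{-13}\le\frac12$. For $u\in U$, the factor $X^*(u)$ is multiplied by at most $\mathbf 1[c_t\notin K_t^*(u)]/(1-\kappa_u)$. The only other factors that can change are those of the edges in $P\cap E(a_t)$.

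First suppose that $P\cap E(a_t)=\emptyset$. Let $\kappa=\sum_{\{u,u'\}\subseteq U}\pi_t(K_t^*(u)\cap K_t^*(u'))$. We have $\prod_{u\in U}(1-\kappa_u)\ge1-\sum_{u\in U}\kappa_u\ge\frac12$. So by the Bonferroni inequality,
\[
\mathbb P\Big[c_t\notin\bigcup_{u\in U}K_t^*(u)\Big]\le1-\sum_{u\in U}\kappa_u+\kappa\le(1+2\kappa)\prod_{u\in U}(1-\kappa_u).
\]
The exponential factor in $Y$ is multiplied by $\ee^{-2\kappa}$, and hence $\EE[Y_t]\le Y_{t-1}$.

Next suppose that $h\in P\cap E(a_t)$. Then $Y_t=0$ unless $c_t=h$, and this has probability at most $X_{t-1}(h)$. So the product of the $X^*$ is multiplied in expectation by at most $\prod_{u\in U}(1-\kappa_u)^{-1}\le\exp(2\sum_{u\in U}\kappa_u)$. This is cancelled by the exponential factor, because $\Gamma(h,u)$ increases by $\kappa_u$ for each $u\in U$.

We turn to a degree potential $\Phi_{v,i}$. Only the terms of $\Sigma$ with $t(e)>t$ can change. If $v=a_t$, there are none. If $v\in B$ and $v\in c_t$, they all become zero, so $\Phi_{v,i}$ does not increase. It therefore suffices to bound the expectation conditioned on $v\notin c_t$, and we work under this conditioning.

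Let $e$ range over the edges of $E_i(v)$ with $t(e)>t$ that are alive at time $t-1$. Let $\kappa_e\le\frac12$ be the conditional probability that $c_t\in K_t(e)$. The definition of $\rho$ gives $\beta_t^v(e)=\beta_{t-1}^v(e)/(1-\kappa_e)$. Put
\[
w_e=x(e)\beta_t^v(e)^{1-\delta\gamma},\qquad\Lambda=\sum_ew_e\mathbf 1[c_t\in K_t(e)].
\]
Then $\EE\Lambda=\sum_ew_e\kappa_e$ and
\begin{equation}\label{eq:drift}
\delta(\Sigma_t-\Sigma_{t-1})=\delta(\EE\Lambda-\Lambda)+\sum_ew_e(1-\kappa_e)\,\delta\big(1-(1-\kappa_e)^{-\delta\gamma}\big)\le\delta(\EE\Lambda-\Lambda)-\frac\gamma2\EE\Lambda.
\end{equation}
Here we used $(1-\kappa_e)^\gamma\le1-\gamma\kappa_e$ and $(1-\kappa_e)^{-\gamma}\ge1+\gamma\kappa_e$.

Now we bound $\Lambda$. Suppose that $c_t=c$. An edge $e$ with $c\in K_t(e)$ is a twin of $c$, or is exposed at time $t-1$ by $\cN(c,v)$ or by $\cN(v,v')$ for some $v'\in c$. By (S1) and~\eqref{eq:twins}, these edges have total reduced weight at most $(r+2)\nu$. By~\eqref{eq:boost},
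\[
w_e\le4x(e)\beta^v_{t-1}(e)\le8qs_i^{-(r-1)}X^\circ_{t-1}(e).
\]
So~\eqref{eq:nu} gives $0\le\Lambda\le J$, where $J=8(r+2)q\tau_i^2\ell^{-14}$. Note that $\lambda J=O(\tau_i\ell^{-12})\le\gamma/2$. Since $\ee^y\le1+y+y^2$ for $|y|\le1$, we obtain
\[
\EE\exp\big(\delta\lambda(\EE\Lambda-\Lambda)\big)\le\exp(\lambda^2J\,\EE\Lambda)\le\exp(\lambda\gamma\,\EE\Lambda/2).
\]
Together with~\eqref{eq:drift}, this proves the claim.
\end{proof}

\subsection{Concentrations}

We need a simple counting lemma.

\begin{lem}\label{lem:Count}
Consider a graph with ordered vertices and nonnegative vertex weights of total $w$. Suppose that each vertex together with its later neighbors has weight at most $J$. Then for every integer $m\ge1$, the sum over all independent $m$-sets of the product of their weights is at least $(w-mJ)_+^m/m!$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. The cases of no vertices and of $m=1$ are trivial. Let the first vertex have weight $w_1$, and put $y=w-mJ$. By induction, the sets that avoid this vertex contribute at least $(y-w_1)_+^m/m!$. The sets that contain it contribute at least $w_1y_+^{m-1}/(m-1)!$. By convexity, the sum of these two bounds is at least $y_+^m/m!$.
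\end{proof}

\begin{claim}\label{cl:Conc}
If $\mathsf P(j)$ holds for all $j\le t$ and every potential is less than one at time $t$, then $\mathsf S(t)$ holds.
\end{claim}

\begin{proof}
The bound $\Phi_{v,i}(t)<1$ means that $\delta(\Sigma_t-\Sigma_0)<q\tau_i/4$. For $a\in A_i$, condition (W4) and~\eqref{eq:boost} give
\[
X_t(E(a))\ge\frac{\Sigma_t}{1+\tau_i/4}\ge\frac{1+3\tau_i/4}{1+\tau_i/4}\ge1.
\]
For $b\in B$, we similarly get $X_t^b(E_i(b))\le(1+\tau_i/4)\big(x(E_i(b))+\tau_is_i/4\big)$. This proves (S3) and (S4).

Now let $\cF$ be a nonempty small family or load family, with its mode. Write $X^*_t(\cF)$ for $X_t^\circ(\cF)$ or $X_t(\cF)$ accordingly. List the edges that are alive and exposed by $\cF$ at time $t$ in \emph{nonincreasing} order of $t(u)$, and give each its weight in this mode. For each such $u$, fix $R(u)\subseteq M_t$ with $(R(u),u)\in\cF$. Join $u$ to an edge $u'$ later in the list if
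\begin{enumerate}
\item[(a)] $R(u)\cap R(u')\ne\emptyset$, or
\item[(b)] $u'$ is a twin of an element of $R(u)+u$, or
\item[(c)] the mode is full and $u'$ intersects an element of $R(u)+u$.
\end{enumerate}

Let $Z$ be an independent $m$-set in this graph, and let $P=\bigcup_{u\in Z}R(u)$. We check that all pairs in $P\cup Z$ are separated. For two edges of $P$ this follows from~\eqref{eq:alive}. Let $u,u'\in Z$, where $u'$ equals $u$ or is later in the list. Each $h\in R(u')$ has $t(h)<t(u')\le t(u)$, so $h$ is separated from $u$ by~\eqref{eq:alive}. If $u'\ne u$, then $u'$ is separated from each element of $R(u)+u$ because (b) and (c) fail. These observations and the failure of (a) also show that the sets $R(u)+u$ with $u\in Z$ are pairwise disjoint. So $Z$ gives a term of $\Phi_\cF$. Since $P\subseteq M_t$ and $(2gm)^2\ell^{-9}\le1$, estimate (P5) yields
\[
Y_t(P,Z)\ge\ee^{-1}\prod_{u\in Z}X_t^*(u).
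\]
Let $J$ be an upper bound on the weight of any $u$ together with its later neighbors. Lemma~\ref{lem:Count} gives $1>\Phi_\cF(t)\ge p\ee^{-1}(X_t^*(\cF)-mJ)_+^m/\|\cF\|^m$. As $(\ee/p)^{1/m}\le1+2\ell^{-2}$, we conclude that
\begin{equation}\label{eq:key}
X_t^*(\cF)\le(1+2\ell^{-2})\|\cF\|+mJ.
\end{equation}

We first apply~\eqref{eq:key} to the small families. Let $V_k$ be the maximum of $X^\circ_t(\cN(L))$ over all $L$ of size $k$, so $V_k=0$ for $k\ge g$. Let $\cF=\cN(L)$ with $|L|=k$. An edge $u'$ with $h\in R(u')$ is exposed by $\cN(L+h)$. So by~\eqref{eq:twins} we may take $J=g(V_{k+1}+3\mu)$, and~\eqref{eq:key} gives
\[
V_k\le6\theta+mg(V_{k+1}+3\mu)\le\ell^5\max\{V_{k+1},\mu\}.
\]
Hence $V_k\le\ell^{5(g-k)}\mu$ for $2\le k\le g$. If $\cF=\cN(e,v)$, then an edge $u'$ with $h\in R(u')$ is exposed by $\cN(\{e,h\})$. If $\cF=\cN(v,v')$, then all the sets $R(u)$ are empty. In both cases the same calculation gives $X_t^\circ(\cF)\le\ell^5\max\{V_2,\mu\}\le\nu$. This proves (S1), so~\eqref{eq:small} holds at time $t$.

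Finally, let $\cF$ be $\cC(e)$ or $\cC(e,e')$. An edge $u'$ with $h\in R(u')$ is exposed by $\cN(\{e,h\})$ or, in the second case, possibly by $\cN(\{e',h\})$. A listed edge that contains a vertex $v$ is exposed by $\cN(e,v)$. As $|R(u)|\le2g$, estimate~\eqref{eq:small} allows us to take $J=O(\ell^{-14})$, so $mJ=O(\ell^{-10})$. Now (S2) follows from~\eqref{eq:key}, from $\|\cC(e)\|\le W\le\ell$, and from~\eqref{eq:mass}.
\end{proof}

\subsection{Applying the Local Lemma}

Form a graph on $V(G)\cup E(G)$ by joining each edge to its vertices, to its other twins, and to the edges with which it shares a configuration. By (W1), this graph has maximum degree $O(N)$. Give each potential a root as follows. The root is an element of $L$ for $\cN(L)$. It is $e$ for $\cN(e,v)$, $\cC(e)$ and $\cC(e,e')$. It is $v$ for $\cN(v,v')$ and $\Phi_{v,i}$. Since we use only nonempty families, each node is the root of $N^{O(1)}$ potentials.

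Every edge that appears in a potential $\Phi$ is within distance two of its root. Step $t$ can change $\Phi$ only if some edge of $E(a_t)$ intersects such an edge, is its twin, or shares a configuration with it. So $\Phi$ changes only at steps in
\[
T_\Phi=\{t:a_t\text{ is within distance five of the root of }\Phi\}.
\]
Each set $T_\Phi$ meets at most $d=N^{O(1)}$ of the others, and $p=\exp(-\log^2N)\le1/(4(d+1))$.

Consider a good history of length $t-1$. Applying Claims~\ref{cl:Conc} and~\ref{cl:Predict} alternately, starting from $\mathsf P(0)$, shows that $\mathsf S(j)$ holds for $j<t$ and $\mathsf P(j)$ holds for $j\le t$. By Claim~\ref{cl:Super}, the distribution $\pi_t$ satisfies the hypothesis of Lemma~\ref{lem:LLL}. Hence there is a good history of length $n$, and $M_n$ is an $H$-avoiding $A$-perfect matching. This proves Theorem~\ref{thm:Weighted}.\qed

\section{Proof of the Sparsification Lemma}\label{s:Sparsify}

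\begin{proof}[Proof of Lemma~\ref{lem:Sparsify}]
We halve $D$ as long as $D>F^{12}$, and we show that each halving can be done while changing every test sum by at most $D^{-1/3}$. The total change is then at most $5F^{-4}\le F^{-3}$. In particular, before each halving we may assume that all test sums are at most $2F$ and all codegree sums are at most $2$.

Keep each edge independently with probability $1/2$. Give the kept edges weight $2/D$ and the others weight zero. A test sum $P$ is a multilinear polynomial in the weights, of degree less than $g$ and with coefficients in $\{0,1\}$. So its expected new value equals its old value.

Evaluated at the old weights, each partial derivative $\partial_uP$ is at most one plus a codegree sum, and so is at most $3$. Also $\sum_u\partial_uP/D\le gP\le2gF$. The trial at $u$ changes the new value by at most $c_u=2^g\partial_uP/D$. Therefore $\sum_uc_u^2=O(F/D)$. By the bounded differences inequality, $P$ changes by more than $D^{-1/3}$ with probability at most
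\[
2\exp(-\Omega(D^{1/3}/F))\le\exp(-D^{1/5}).
\]
Each vertex lies in at most $2FD$ edges. Each edge lies in at most $2FD^{g-1}$ configurations and is related to at most $2FD$ edges. So each test sum shares trials with $D^{O(1)}$ others, and the Local Lemma gives the required halving.
\end{proof}

\section{Sharpness Constructions}\label{s:Sharp}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
Let $w$ and $m$ be positive integers to be chosen later, let $d=(k-1)w$, and fix a prime $P>dm$. Let $A$ be the disjoint union of a set of \emph{sources} $A_0=[d]\times\mathbb Z_P$ and a set of \emph{targets} $A_1=[dm]\times\mathbb Z_P$. Join the source $(i,y)$ to the target $(j,y')$ if $y=ij+y'$. This graph has no $4$-cycle, its targets have degree $d$, and its sources have degree $dm$.

Split the neighborhood of each target into $w$ sets of size $k-1$. Each of these sets, together with the target, is called a \emph{constraint}. Any two vertices of $A$ lie in at most one constraint.

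Let $G$ consist of disjoint stars with $D$ edges, one centered at each vertex of $A$. Label the edges of each star by $\mathbb Z_f$, using each label $D/f$ times. For each constraint $Q$, choose $z_Q\in\mathbb Z_f$ uniformly and independently. The configurations on $Q$ are the sets that contain one edge at each vertex of $Q$ and whose labels sum to $z_Q$.

We have $\Delta_{k,j}(H)\le D^{k-j}/f$ for $2\le j<k$. If $k=2$, then $D=f$ and each constraint gives a perfect matching between the edges of two stars. So the remaining codegree condition holds, and the absence of $4$-cycles makes every common $2$-degree at most one. Thus the first item of the theorem holds.

Each constraint adds $1/f$ to the load of every edge at its vertices. Order the sources before the targets. Then the back loads are at most $w/f$ and the loads are at most $(k-1)mw/f$.

Now put
\[
\lambda=\log\frac{8f}{\log F},\qquad w=\lceil(\lambda+1)f\rceil,\qquad m=\lceil F^{1/3}\rceil.
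\]
The second item follows for large $f$. Also $\lambda>4$, since $F\le\ee^{f/8}$.

Fix a label at every source. Each constraint then forbids a uniformly random label at its target, independently of the other constraints. Call a target \emph{blocked} if all $f$ of its labels are forbidden. A Poisson number of uniform labels with mean $\lambda f$ covers $\mathbb Z_f$ with probability
\[
(1-\ee^{-\lambda})^f\ge\exp(-2f\ee^{-\lambda})=F^{-1/4}.
\]
By Bernstein's inequality, this Poisson number exceeds $w$ with probability at most $\exp(-f/(2\lambda+2))$. This is at most $F^{-1/2}$, because $f=\frac18\ee^\lambda\log F\ge(\lambda+1)\log F$. So the targets are blocked independently, each with probability at least $F^{-1/4}/2$.

As $|A_1|=m|A_0|$, the expected number of labelings of the sources that leave no target blocked is at most
\[
\big(f\exp(-mF^{-1/4}/2)\big)^{|A_0|}<1.
\]
Hence for some choice of the $z_Q$, every labeling of the sources blocks a target. For this choice there is no $H$-avoiding $A$-perfect matching.

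For the last statement of the theorem, take $k=2$, $m=1$ and $w=\lceil2f\log f\rceil$. All loads equal $w/f\le2\log f+1$. The expected number of $H$-avoiding $A$-perfect matchings is $\big(f^2(1-1/f)^w\big)^{|A_0|}<1$.
\end{proof}

\end{document}
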